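\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ph}{\varphi}
\newcommand{\te}{\vartheta}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_Q}
\newcommand{\nr}[1]{\|#1\|}
\newcommand{\LL}[2]{L^{#1}(0,T;#2)}
\newcommand{\HH}[1]{H^1(0,T;#1)}
\newcommand{\CC}[1]{C^0([0,T];#1)}
\newcommand{\Linf}{L^\infty(\Omega)}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
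\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Jr}{\tilde{\mathcal J}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1:}\ }

\begin{document}

\title{Optimal distributed control of a tumor growth model\\
with logarithmic potential, with or without relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a control problem for a three-dimensional tumor growth system of Cahn--Hilliard type with a singular potential and two relaxation coefficients $\alpha,\beta$. Signori derived first-order optimality conditions for $\alpha,\beta>0$. We obtain them for all $\alpha,\beta\ge0$ such that $\beta>0$ or $\alpha L<1$, where $L$ is the semiconvexity constant of the potential. For the logarithmic potential, strong solutions may fail to exist outside this range. The range contains the unrelaxed model $\alpha=\beta=0$, for which separation from the pure phases is an open problem. We do not assume separation. Instead we prove that, for the logarithmic potential, the times at which a pure phase is attained have zero Hausdorff measure of dimension $1/4$, and that the contact set is removable for the adjoint equation, in a principal value sense. For all other pairs in the range we prove separation and Fr\'echet differentiability.

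\vskip3mm\noindent{\bf Key words:} Optimal control, tumor growth, Cahn--Hilliard equation, logarithmic potential, partial regularity, adjoint system.

\vskip3mm\noindent{\bf AMS (MOS) Subject Classification:} 35B65, 35K55, 35Q92, 49J20, 49K20.
\end{abstract}

\section{Introduction}

The purpose of this paper is to remove the relaxation terms from the optimality conditions for a tumor growth model with a singular potential. Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, connected open set with boundary $\Gamma$, let $T>0$, and put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. Given $\alpha,\beta\ge0$, problem {\bf (CP)}$_{\alpha,\beta}$ is to minimize
\begin{align}
\cJ(\ph,\sigma,u)={}&\frac{b_1}2\nr{\ph-\ph_Q}_{L^2(Q)}^2+\frac{b_2}2\nr{\ph(T)-\ph_\Omega}_{L^2(\Omega)}^2+\frac{b_3}2\nr{\sigma-\sigma_Q}_{L^2(Q)}^2\notag\\
&+\frac{b_4}2\nr{\sigma(T)-\sigma_\Omega}_{L^2(\Omega)}^2+\frac{b_0}2\nr u_{L^2(Q)}^2
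\end{align}
over $\Uad:=\{u\in L^\infty(Q):u_*\le u\le u^*\text{ a.e.}\}$, subject to the state system
\begin{gather}
\alpha\dt\mu+\dt\ph-\Delta\mu=P(\ph)(\sigma-\mu)\quad\text{in }Q,\label{s1}\\
\mu=\beta\dt\ph-\Delta\ph+F'(\ph)\quad\text{in }Q,\label{s2}\\
\dt\sigma-\Delta\sigma=-P(\ph)(\sigma-\mu)+u\quad\text{in }Q,\label{s3}\\
\dn\mu=\dn\ph=\dn\sigma=0\quad\text{on }\Sigma,\label{s4}\\
(\alpha\mu)(0)=\alpha\mu_0,\quad\ph(0)=\ph_0,\quad\sigma(0)=\sigma_0\quad\text{in }\Omega.\label{s5}
\end{gather}
Here $\ph$ distinguishes tumor from healthy tissue, $\mu$ is its chemical potential, $\sigma$ is a nutrient, and the control $u$ is an external supply. The function $P\ge0$ is a proliferation rate. The main example of a potential is
\begin{equation}\label{log}
F_{\log}(\xi):=(1+\xi)\log(1+\xi)+(1-\xi)\log(1-\xi)-k\xi^2,\qquad|\xi|<1,\quad k>1.
\end{equation}
The model comes from \cite{HZO}, where $\alpha=\beta=0$. The terms $\alpha\dt\mu$ and $\beta\dt\ph$ are regularizations. Well-posedness and the limits of vanishing relaxation are studied in \cite{CGH,CGRSv,CGRSa,FGR}.

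Our starting point is the paper of Signori \cite{S}. For $\alpha,\beta>0$ he showed that $\ph$ stays away from $\pm1$, and deduced that every optimal control $\bar u$ satisfies
\begin{equation}\label{VI}
\iQ(r+b_0\bar u)(v-\bar u)\ge0\quad\text{for all }v\in\Uad,
\end{equation}
where $r$ is a component of the adjoint state. Chemotaxis and second-order conditions were added in \cite{CSS1,CSS2}, still for $\alpha,\beta>0$. For potentials defined on the whole real line, the cases $\alpha=\beta=0$, $\alpha=0<\beta$ and $\beta=0<\alpha$ are treated in \cite{CGRSo}, \cite{Sa} and \cite{Sb}, respectively. The last paper requires $\alpha$ to be small and $b_2=0$. Recently, Colli, Rocca and Sprekels \cite{CRS} covered $F_{\log}$ for $\alpha=0<\beta$ and a positive constant $P$, in a model with chemotaxis.

The obstruction at $\alpha=\beta=0$ is well known. Even for the classical Cahn--Hilliard equation ($P=0$), separation from $\pm1$ at all positive times is known in two dimensions, or for potentials more singular than $F_{\log}$ \cite{MZ,LP}, but is open for $F_{\log}$ in three dimensions; see \cite{Wu} and \cite[Rem.~4.1]{LRS}. For this reason, optimality conditions for nonviscous systems with $F_{\log}$ have been restricted to two dimensions, as in \cite{CGSS}. For the double obstacle potential, Hinterm\"uller and Wegner \cite{HW} obtained by approximation a stationarity system in which an abstract multiplier replaces the term containing $F''$.

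Our main result, Theorem~\ref{Tmain}, establishes \eqref{VI} for every pair $(\alpha,\beta)$ with $\beta>0$ or $\alpha L<1$, where $F''\ge-L$. It allows the degenerate proliferation functions and the full cost functional of \cite{S}. For $F_{\log}$ this range is optimal. There are three main points.

First, the estimates for the state and adjoint systems are uniform as the relaxation vanishes, and do not involve $\sup F''(\ph)$. With the adapted cost functional of Barbu \cite{B}, used in the same way in \cite{CRS,Sb}, they give the adjoint equations for $\alpha=\beta=0$ outside the contact set $\{|\ph|=1\}$.

Second, we prove a partial regularity theorem for the unrelaxed system, Theorem~\ref{Tcontact}, which appears to be new also for the classical Cahn--Hilliard equation. For $F_{\log}$ it shows that the set of contact times is $\cH^{1/4}$-null and that the adjoint equation needs no multiplier on the contact set. The first assertion is analogous to Scheffer's bound on the singular times of the Navier--Stokes equations \cite{Sch}. The proof uses half a time derivative of $\nabla\mu$. That convexity yields this kind of regularity goes back to Savar\'e \cite{Sav}; we prove the version we need.

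Third, for $\beta=0<\alpha$ the final condition of the adjoint system turns out to be an elliptic equation, which removes the restriction $b_2=0$ of \cite{Sb}. Separation in this regime was proved for $P=0$ in \cite{CGM}; see also \cite{CGGGR}.

We do not decide whether the contact set is always empty when $\alpha=\beta=0$. If it is not empty, we prove neither differentiability of the control-to-state mapping nor uniqueness of the adjoint state before the last contact time.

Section~2 contains the assumptions and the statements. Section~3 deals with the state system, and Section~4 with the control problem.

\section{General assumptions and results}

We set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\Gamma\}$. The norms of $H$, $L^p(\Omega)$ and $V^*$ are $\nr\cdot$, $\nr\cdot_p$ and $\nr\cdot_*$. The mean value of $v$ is $v^\Omega$. The Laplacian always carries the Neumann condition, also as a map $V\to V^*$ or $H\to W^*$, and $\cA:=I-\Delta$. We write $\cH^s$ for the $s$-dimensional Hausdorff measure. The following hypotheses are in force throughout.
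\begin{enumerate}[label={\bf(H\arabic*)}]
\item $b_0,\dots,b_4\ge0$.
\item $\ph_Q,\sigma_Q\in L^2(Q)$, $\ \ph_\Omega,\sigma_\Omega\in V$, and $u_*,u^*\in L^\infty(Q)$ with $u_*\le u^*$.
\item $P\in C^2(\mathbb R)$ is bounded and Lipschitz, and $P\ge0$.\label{HP}
\item $F\in C^3(-1,1)$, $\ L:=\max\{0,-\inf F''\}<\infty$, and $F'(\xi)\to\pm\infty$ as $\xi\to\pm1$.\label{HF}
\item $\mu_0\in V\cap\Linf$, $\ \ph_0\in W$ with $\nr{\ph_0}_\infty<1$, and $\sigma_0\in V$.
\item Whenever a pair with $\beta=0$ is considered, $\mu_0=-\Delta\ph_0+F'(\ph_0)$.\label{HC}
\end{enumerate}
We put $B(\xi):=F'(\xi)-F'(0)+L\xi$. Thus $B$ is nondecreasing, $B(0)=0$, and $F'-B$ is bounded on $(-1,1)$. The parameters range over
\[
\cP:=\{(\alpha,\beta)\in[0,\infty)^2:\ \beta>0\ \text{ or }\ \alpha L<1\}.
\]
For $F_{\log}$ we have $L=2(k-1)$. We fix a compact set $\cK\subset\cP$ and a number $R>0$.

A \emph{strong solution} is a triple $(\mu,\ph,\sigma)$ which satisfies \eqref{s1}--\eqref{s5} almost everywhere, with $|\ph|<1$ a.e., and for which
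\begin{align}
&\nr\ph_{\HH V\cap\LL\infty W}+\nr{F'(\ph)}_{\LL\infty H}+\nr\mu_{\LL\infty V\cap\LL2W}\notag\\
&\quad+\nr{\alpha^{1/2}\mu}_{\HH H}+\nr\sigma_{\HH H\cap\LL\infty V\cap\LL2W}\label{norm}
\end{align}
is finite. Then $\ph\in C^0(\overline Q)$. The \emph{contact set} and the set of \emph{contact times} are the compact sets
\[
\cC:=\{(x,t)\in\overline Q:|\ph(x,t)|=1\},\qquad\cT:=\{t\in[0,T]:\nr{\ph(t)}_\infty=1\}.
\]

\begin{theorem}[\bf Well-posedness and separation]\label{Tstate}\
\begin{enumerate}[label=(\roman*)]
\item For $(\alpha,\beta)\in\cP$ and $u\in L^2(Q)$ there is a unique strong solution $\cS_{\alpha,\beta}(u)$. The quantity \eqref{norm} is bounded by a constant $C_1$ for all $(\alpha,\beta)\in\cK$ and $\nr u_{L^2(Q)}\le R$.
\item If $(\alpha_n,\beta_n)\to(\alpha,\beta)$ in $\cP$ and $u_n\to u$ weakly in $L^2(Q)$, then the solutions converge weakly star in the spaces of \eqref{norm}. Moreover, $\ph_n\to\ph$ strongly in $C^0(\overline Q)\cap\CC V$ and $\sigma_n\to\sigma$ strongly in $\CC H$.
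\item If $(\alpha,\beta)\in\cP\setminus\{(0,0)\}$, then $\cC=\emptyset$ for every $u\in L^2(Q)$.
\item If $F=F_{\log}$, $P\equiv1$, $\beta=0$ and $\alpha L\ge1$, then there are initial data satisfying our hypotheses and a bounded control for which no strong solution exists.
\end{enumerate}
\end{theorem}

\begin{theorem}[\bf Continuous dependence on the control]\label{Tdep}
There is a constant $C_2$ such that, for $(\alpha,\beta)\in\cK$ and $\nr{u_i}_{L^2(Q)}\le R$, the solutions $(\mu_i,\ph_i,\sigma_i)=\cS_{\alpha,\beta}(u_i)$ satisfy
\begin{align*}
&\nr{\alpha(\mu_1-\mu_2)+\ph_1-\ph_2}_{\LL\infty{V^*}}+\nr{\ph_1-\ph_2}_{\LL2V}+\nr{\sigma_1-\sigma_2}_{L^2(Q)}\\
&\quad\le C_2\nr{u_1-u_2}_{L^2(Q)}.
\end{align*}
\end{theorem}

The next result takes the place of separation in the unrelaxed case.

\begin{theorem}[\bf Size of the contact set]\label{Tcontact}
Let $\alpha=\beta=0$ and $u\in L^2(Q)$.
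\begin{enumerate}[label=(\roman*)]
\item Every time slice of $\cC$ is Lebesgue null, and $\cT$ has Hausdorff dimension at most $1/4$.
\item If $F=F_{\log}$, then $\cH^{1/4}(\cT)=0$.
\item If $F=F_{\log}$, there are functions $\chi_J\in H^1(Q)$ with $0\le\chi_J\le1$, each vanishing in a neighborhood of $\cC$, such that
\begin{equation}\label{cut}
\chi_J\to1\ \text{ in }\LL2V\ \text{ as }J\to\infty,\qquad\sup_J\nr{\dt\chi_J}_{\LL1H}<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

We call a control \emph{separated} if its contact set is empty. By Theorem~\ref{Tstate}, the separated controls form an open subset of $L^2(Q)$, which is the whole space if $(\alpha,\beta)\ne(0,0)$. For a control $\bar u$ with state $(\bar\mu,\bar\ph,\bar\sigma)$, the linearized system is
\begin{gather}
\dt(\alpha\eta+\te)-\Delta\eta=\bar P(\rho-\eta)+m\te+h_1,\label{l1}\\
\eta=\beta\dt\te-\Delta\te+a\te+h_2,\label{l2}\\
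\dt\rho-\Delta\rho=-\bar P(\rho-\eta)-m\te+h_3,\label{l3}\\
(\alpha\eta+\te)(0)=(\beta\te)(0)=\rho(0)=0,\label{l4}
\end{gather}
with the coefficients
\begin{equation}\label{coef}
a=F''(\bar\ph),\qquad\bar P=P(\bar\ph),\qquad m=P'(\bar\ph)(\bar\sigma-\bar\mu).
\end{equation}
Equation \eqref{l1} is understood in $W^*$, and solutions are sought in
\[
\cY:=L^2(Q)\times\bigl(\LL\infty H\cap\LL2W\bigr)\times\bigl(\HH H\cap\LL2W\bigr).
\]

\begin{theorem}[\bf Fr\'echet differentiability]\label{Tfre}
Let $(\alpha,\beta)\in\cP$. On the set of separated controls, $\cS_{\alpha,\beta}$ is continuously Fr\'echet differentiable from $L^2(Q)$ into $\cY$. Moreover, $D\cS_{\alpha,\beta}(\bar u)h$ is the unique solution in $\cY$ to \eqref{l1}--\eqref{coef} with $(h_1,h_2,h_3)=(0,0,h)$.
\end{theorem}

For $\alpha,\beta>0$, differentiability in a stronger norm is proved in \cite{S}. We denote by $\Jr_{\alpha,\beta}(u)$ the cost of $u$ together with its state.

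\begin{theorem}[\bf Existence and stability of optimal controls]\label{Tex}
Problem {\bf (CP)}$_{\alpha,\beta}$ has a solution for every $(\alpha,\beta)\in\cP$, and its minimal value is continuous on $\cP$. If $(\alpha_n,\beta_n)\to(\alpha,\beta)$ in $\cP$, then every sequence of corresponding optimal controls has a subsequence that converges weakly in $L^2(Q)$, and strongly if $b_0>0$, to an optimal control of {\bf (CP)}$_{\alpha,\beta}$.
\end{theorem}

With the coefficients \eqref{coef} and the data
\begin{equation}\label{data}
\begin{aligned}
f_1&=b_1(\bar\ph-\ph_Q),&f_3&=b_3(\bar\sigma-\sigma_Q),\\
z_1&=b_2(\bar\ph(T)-\ph_\Omega),\quad&z_3&=b_4(\bar\sigma(T)-\sigma_\Omega),
\end{aligned}
\end{equation}
the adjoint system is
\begin{gather}
-\dt(p-\beta q)+\Delta q-aq+m(r-p)=f_1,\label{a1}\\
q-\alpha\dt p-\Delta p+\bar P(p-r)=0,\label{a2}\\
-\dt r-\Delta r+\bar P(r-p)=f_3.\label{a3}
\end{gather}
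Its final conditions are $r(T)=z_3$ and
\begin{equation}\label{a4}
\begin{cases}
(p-\beta q)(T)=z_1,\quad(\alpha p)(T)=0&\text{if $\alpha=0$ or $\beta>0$},\\
p(T)+\alpha\bigl(-\Delta p(T)+F''(\bar\ph(T))p(T)\bigr)=z_1&\text{if $\beta=0<\alpha$}.
\end{cases}
\end{equation}
An \emph{adjoint state} is a triple $(p,q,r)$ with
\begin{gather}
q\in\LL2V,\qquad p,r\in\LL\infty V\cap\LL2W,\qquad\alpha p,\,r\in\HH H,\label{areg}\\
p-\beta q\in\CC H,\qquad|a|^{1/2}q\in L^2(Q),\label{areg2}
\end{gather}
which satisfies \eqref{a2}, \eqref{a3}, the final conditions, and
\begin{equation}\label{aweak}
\iQ\Bigl((p-\beta q)\dt\psi-\nabla q\cdot\nabla\psi+m(r-p)\psi-f_1\psi\Bigr)=\iQ F''(\bar\ph)\,q\,\psi
\end{equation}
for all $\psi\in H^1(Q)$ vanishing at $t=0$, at $t=T$ and near $\cC$. For a separated control this is the usual variational form of \eqref{a1}.

\begin{theorem}[\bf The adjoint problem at a separated control]\label{Tadj}
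If $(\alpha,\beta)\in\cP$ and $\bar u$ is separated, then there is a unique adjoint state, and $D\Jr_{\alpha,\beta}(\bar u)=r+b_0\bar u$.
\end{theorem}

We can now state the main result. Local optimality refers to the norm of $L^2(Q)$.

\begin{theorem}[\bf Necessary optimality condition]\label{Tmain}
Let $(\alpha,\beta)\in\cP$ and let $\bar u$ be any locally optimal control for {\bf (CP)}$_{\alpha,\beta}$. Then there is an adjoint state $(p,q,r)$ such that \eqref{VI} holds.

The adjoint state is unique if $(\alpha,\beta)\ne(0,0)$. If $\alpha=\beta=0$, it is unique on every interval $[t,T]$ disjoint from $\cT$. If $\alpha=\beta=0$ and $F=F_{\log}$, then \eqref{aweak} holds for every $\psi\in C^1(\overline Q)$ vanishing at $t=0$ and $t=T$, the right-hand side being the principal value
\begin{equation}\label{pv}
\lim_{J\to\infty}\iQ\chi_JF''(\bar\ph)\,q\,\psi .
\end{equation}
This limit exists and is the same for all sequences $(\chi_J)$ as in Theorem~\ref{Tcontact}(iii).
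\end{theorem}

We close the section with some tools. We use the Gagliardo--Nirenberg and Agmon inequalities
\begin{equation}\label{GN}
\nr v_{12/5}^2\le c\nr v_1\nr v_{H^2(\Omega)},\qquad\nr v_\infty\le c\nr v_V^{1/2}\nr v_{H^2(\Omega)}^{1/2}\le c\nr v_V^{3/4}\nr v_{H^3(\Omega)}^{1/4}.
\end{equation}
By interpolation, a sequence which is bounded in $\LL2W$ and converges in $\LL2{V^*}$ also converges in $\LL2\Linf$. If $\lambda$ is a finite measure on $\mathbb R$ and $0<s<1$, then
\begin{equation}\label{dens}
\limsup_{\varepsilon\to0}\varepsilon^{-s}\lambda([t-\varepsilon,t+\varepsilon])<\infty\quad\text{for $\cH^s$-a.e. }t
\end{equation}
by Vitali's covering lemma. If $\lambda$ is absolutely continuous, this upper limit is zero for $\cH^s$-a.e.\ $t$ \cite[Sect.~2.4.3]{EG}.

The letter $c$ denotes constants depending only on the data, $\cK$ and $R$, unless we say otherwise. The definition of $\cP$ enters through the following inequality.

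\begin{lemma}\label{Lco}
There is $\kappa>0$ such that, for all $(\alpha,\beta)\in\cK$, $y\in H$ and $z\in V$,
\[
\alpha\nr y^2+\nr{\nabla z}^2-L\nr z^2\ge\kappa\bigl(\alpha\nr y^2+\nr z_V^2\bigr)-c\bigl(\nr{\alpha y+z}_*^2+\beta\nr z^2\bigr).
\]
\end{lemma}

\begin{proof}
By compactness there are $\alpha_0,\beta_0>0$ with $\alpha_0L<1$ such that each pair in $\cK$ satisfies $\beta\ge\beta_0$ or $\alpha\le\alpha_0$. The first case is immediate. In the second, the identity $\nr z^2=\iO(\alpha y+z)z-\alpha\iO yz$ gives
\[
\nr z^2\le\alpha_0\,\alpha\nr y^2+2\nr{\alpha y+z}_*\nr z_V.
\]
Multiply this by a number $L'\in(L,1/\alpha_0)$ and use Young's inequality.
\end{proof}

\section{State system and continuous dependence results}

We take one result from \cite[Thm.~2.1]{S}: \emph{if $\alpha,\beta>0$ and $u\in L^2(Q)$, then there is a strong solution with $\dt\ph\in\LL\infty H$ and $\max_{\overline Q}|\ph|<1$.} We first bound these solutions uniformly in the parameters.

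\begin{proof}[Proof of Theorem~\ref{Tstate}: existence]
Let $(\alpha,\beta)\in\cK$ with $\alpha,\beta>0$, and let $\nr u_{L^2(Q)}\le R$. Put $w:=\dt\ph$, $\nu:=\sigma-\mu$, and
\begin{gather*}
\cE(\ph):=\iO\Bigl(\frac12|\nabla\ph|^2+F(\ph)\Bigr),\\
\cD:=\nr{\nabla\mu}^2+\nr{\nabla\sigma}^2+\iO P(\ph)\nu^2+\beta\nr w^2,\qquad\gamma:=(1+\cD)^{1/2}.
\end{gather*}

\step{First estimate}
Testing \eqref{s1}, \eqref{s2}, \eqref{s3} by $\mu$, $w$, $\sigma$ gives
\[
\ddt\Bigl(\frac\alpha2\nr\mu^2+\cE(\ph)+\frac12\nr\sigma^2\Bigr)+\cD=\iO u\sigma.
\]
Since $F$ is bounded below, Gronwall's lemma yields
\begin{equation}\label{e1}
\sup_{[0,T]}\bigl(\alpha\nr\mu^2+\nr\ph_V^2+\nr\sigma^2\bigr)+\int_0^T\gamma^2\le c.
\end{equation}
Testing \eqref{s2} by $-\Delta\ph$ gives $\nr{\Delta\ph}^2\le\nr{\nabla\mu}\nr{\nabla\ph}+L\nr{\nabla\ph}^2+\beta\nr w\nr{\Delta\ph}$. Hence, a.e.\ in time,
\begin{equation}\label{e2}
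\nr\ph_W+\nr\sigma_V+\nr{\mu-\mu^\Omega}_V+\beta\nr w\le c\gamma.
\end{equation}

\step{Second estimate}
We claim that
\begin{equation}\label{mean}
|\mu^\Omega|\le c\gamma.
\end{equation}
Let $M:=\ph^\Omega$. As is customary (cf.\ \cite{MZ}), we test \eqref{s2} by $\ph-M$ and find $\iO B(\ph)(\ph-M)\le c\gamma$. Let $B_\pm$ be the positive and negative parts of $B$. Since $B_+$ and $-B_-$ are nondecreasing, both $\iO B_+(\ph)(\ph-M)$ and $\iO B_-(\ph)(M-\ph)$ are nonnegative. So each is at most $c\gamma$. If $0<\delta\le1$ and $M\le1-\delta$, then
\[
\tfrac\delta2B_+(\ph)\le B_+(\ph)(\ph-M)+3B(1-\tfrac\delta2),
\]
and there is a symmetric inequality for $B_-$. Since $\mu^\Omega=\beta w^\Omega+F'(\ph)^\Omega$, we obtain for either sign
\begin{equation}\label{oneside}
\pm M\le1-\delta\quad\Longrightarrow\quad\pm\mu^\Omega\le c_\delta\gamma.
\end{equation}
We prove $\mu^\Omega\le c\gamma$. The lower bound is obtained in the same way at the endpoint $-1$.

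Suppose first that $P(1)>0$. We have $P(\ph)^\Omega\ge P(1)-c(1-M)$, so there is $\delta>0$ such that $P(\ph)^\Omega\ge P(1)/2$ whenever $M>1-\delta$. At such times the bound follows from
\[
\nr{P(\ph)^{1/2}}\,|\mu^\Omega|\le\nr{P(\ph)^{1/2}\nu}+c\nr\sigma+c\nr{\mu-\mu^\Omega}\le c\gamma.
\]
At the other times \eqref{oneside} applies.

Suppose now that $P(1)=0$. By \ref{HP} also $P'(1)=0$, so $P(\ph)\le c(1-\ph)^2$. From \eqref{GN} and \eqref{e2} we get $\nr{P(\ph)}_{6/5}\le c(1-M)\gamma$. Integrating \eqref{s1} over $\Omega$, we find
\[
\ddt(M+\alpha\mu^\Omega)=\bigl(P(\ph)(\sigma-\mu+\mu^\Omega)\bigr)^\Omega-P(\ph)^\Omega\mu^\Omega\le c\gamma^2(1-M).
\]
For $M\ge0$ we have used \eqref{e2} and the bound $-\mu^\Omega\le c\gamma$ from \eqref{oneside}. For $M<0$ the inequality holds because $(P(\ph)\nu)^\Omega\le c\gamma$. By \eqref{e1} there is $C_0$ with $\alpha|\mu^\Omega|\le C_0\alpha^{1/2}$. Thus
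\[
z:=1-M-\alpha\mu^\Omega+C_0\alpha^{1/2}\quad\text{satisfies}\quad z\ge1-M,\quad z'\ge-c\gamma^2z.
\]
Therefore $z\ge(1-\ph_0^\Omega)e^{-c}=:2\delta$ on $[0,T]$. If $2C_0\alpha^{1/2}\le\delta$, then $M\le1-\delta$ at all times and \eqref{oneside} applies. Otherwise $|\mu^\Omega|\le C_0\alpha^{-1/2}\le c$. This proves \eqref{mean}.

\step{Third estimate}
As $F''(\ph)$ is bounded, we may differentiate \eqref{s2} in time. We get $w\in\HH{V^*}\cap\LL2V$ and
\[
\beta\dt w-\Delta w+F''(\ph)w=\dt\mu,\qquad\beta w(0)=\mu_0+\Delta\ph_0-F'(\ph_0).
\]
Either $\beta$ is bounded away from zero on $\cK$, or $w(0)=0$ by \ref{HC}. In both cases $\cD(0)\le c$. We test this equation by $w$, \eqref{s1} by $\dt\mu$, and \eqref{s3} by $\dt\sigma$. The sum is
\begin{equation}\label{e3}
\frac12\cD'+\alpha\nr{\dt\mu}^2+\nr{\nabla w}^2+\iO F''(\ph)w^2+\nr{\dt\sigma}^2=\frac12\iO P'(\ph)w\nu^2+\iO u\,\dt\sigma.
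\end{equation}
By \eqref{e2} and \eqref{mean}, the first term on the right is at most $c\nr w\gamma^2$. By \eqref{s1}, $\nr{\alpha\dt\mu+w}_*\le c\gamma$. Lemma~\ref{Lco} with $y=\dt\mu$ and $z=w$ then gives
\[
\cD'+\kappa\bigl(\alpha\nr{\dt\mu}^2+\nr w_V^2\bigr)+\iO B'(\ph)w^2+\nr{\dt\sigma}^2\le c\gamma^2(1+\cD)+\nr u^2.
\]
We apply Gronwall's lemma with \eqref{e1}, and then return to \eqref{e3} to bound $\cD'$. The result is
\begin{equation}\label{e4}
\sup_{[0,T]}\cD+\int_0^T\bigl(|\cD'|+\alpha\nr{\dt\mu}^2+\nr w_V^2+\nr{\dt\sigma}^2\bigr)\le c.
\end{equation}
Now \eqref{e2}, \eqref{mean} and comparison in \eqref{s1}--\eqref{s3} bound all of \eqref{norm}.

\step{Passage to the limit}
Consider strong solutions with \eqref{norm} bounded, corresponding to convergent parameters and weakly convergent controls. By \cite[Sect.~8, Cor.~4]{Si}, a subsequence converges as in (ii). Fatou's lemma and the bound on $F'(\ph_n)$ give $|\ph|<1$ a.e. Thus $F'(\ph_n)\to F'(\ph)$ almost everywhere and weakly star in $\LL\infty H$, and the limit is a strong solution.

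For an arbitrary $(\alpha,\beta)\in\cK$ we apply this to the pairs $(\alpha+1/n,\beta+1/n)$. They lie in the compact subset $\cK+\{(s,s):0\le s\le1\}$ of $\cP$. This gives existence and the bound $C_1$.
\end{proof}

Uniqueness is obtained by duality. We write $f[\xi,\xi']:=\int_0^1f'(\xi+s(\xi'-\xi))\,ds$ for the divided difference of a function $f$. The next lemma is also the basis of the adjoint problem.

\begin{lemma}\label{Lback}
Let $(\alpha,\beta)\in\cK$. Let $\bar\ph$ and $\ph$ be the phase variables of two strong solutions for which \eqref{norm} is at most $N$. Put $\bar P=P(\bar\ph)$, and assume that
\[
a\in L^\infty(Q),\qquad-L\le a\le F'[\bar\ph,\ph],\qquad\nr m_{\LL2\Linf}\le N.
\]
Let $f_1\in\LL2{V^*}$, $f_3\in L^2(Q)$, $p_T,r_T\in V$ and $q_T\in H$. Then \eqref{a1}--\eqref{a3} has a solution satisfying \eqref{areg}, $p-\beta q\in\HH{V^*}$, and
\begin{equation}\label{fin}
(p-\beta q)(T)=p_T-\beta q_T,\qquad(\alpha p)(T)=\alpha p_T,\qquad r(T)=r_T.
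\end{equation}
It obeys
\begin{align}
&\nr p_{\LL\infty V\cap\LL2W}+\nr q_{\LL2V}+\nr{|a|^{1/2}q}_{L^2(Q)}+\nr r_{\HH H\cap\LL2W}\notag\\
&\quad\le c_N\bigl(\nr{f_1}_{\LL2{V^*}}+\nr{f_3}_{L^2(Q)}+\nr{p_T}_V+\beta^{1/2}\nr{q_T}+\nr{r_T}_V\bigr),\label{eback}
\end{align}
where $c_N$ is independent of $(\alpha,\beta)\in\cK$ and of $\nr a_{L^\infty(Q)}$.
\end{lemma}

\begin{proof}
In this proof $c$ may depend on $N$. Suppose first that $\alpha,\beta>0$. Given $q\in L^2(Q)$, the parabolic system \eqref{a2}--\eqref{a3} determines $p,r\in\HH H\cap\LL2W$. Then \eqref{a1} determines a new $q\in\HH{V^*}\cap\LL2V\subset\CC H$. This map is a contraction in $L^2$ on time intervals of a fixed small length, so a solution exists.

The difficulty in \eqref{eback} is to control the mean value of $p$ without using an upper bound for $a$. Choose $g\in C_c^\infty(-1,1)$ with $g\ge0$ and $g=1$ on the compact set $\{|F'|^2\le2N^2/|\Omega|\}$. By Chebyshev's inequality, $\iO g(\bar\ph)\ge|\Omega|/2$ at almost every time. Moreover,
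\begin{equation}\label{ag}
|a|\,g(\bar\ph)\le c\,(1+|F'(\ph)|).
\end{equation}
Indeed, let $\bar\ph\in\operatorname{supp}g$. If $\ph$ lies in a fixed compact subinterval of $(-1,1)$ containing $\operatorname{supp}g$ in its interior, the divided difference is bounded. Otherwise $|\ph-\bar\ph|$ is bounded below. Define
\[
G:=\iO(p-\beta q)g(\bar\ph),\qquad Y:=\beta\nr q^2+\nr{\nabla p}^2+\nr r_V^2+\iO\bar P(p-r)^2+G^2.
\]
Poincar\'e's inequality gives $\nr p_V^2\le cY$. Testing \eqref{a1} by $g(\bar\ph)$ and using \eqref{ag}, we obtain
\[
|G'|\le c\bigl(\nr q_V+\nr{f_1}_*+(\nr{\dt\bar\ph}+\nr m_\infty)Y^{1/2}\bigr).
\]
Next we test \eqref{a1}, \eqref{a2}, \eqref{a3} by $-q$, $-\dt p$, $-\dt r$. This gives
\begin{align*}
&-\frac12Y'+\alpha\nr{\dt p}^2+\nr{\nabla q}^2+\iO aq^2+\nr{\dt r}^2\\
&\quad=\iO m(r-p)q-\langle f_1,q\rangle-\iO(f_3+r)\dt r-\frac12\iO P'(\bar\ph)\dt\bar\ph\,(p-r)^2-GG'.
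\end{align*}
By \eqref{a2}, $\nr{q-\alpha\dt p}_*^2\le cY$. Lemma~\ref{Lco} with $y=-\dt p$ and $z=q$, and Young's inequality, yield
\begin{align*}
&-Y'+\kappa\bigl(\alpha\nr{\dt p}^2+\nr q_V^2\bigr)+\iO(a+L)q^2+\nr{\dt r}^2\\
&\quad\le c\bigl(1+\nr{\dt\bar\ph}+\nr m_\infty^2\bigr)Y+c\nr{f_1}_*^2+c\nr{f_3}^2.
\end{align*}
The backward Gronwall lemma and comparison in \eqref{a2}--\eqref{a3} prove \eqref{eback}. They also bound $\alpha^{1/2}\dt p$ in $L^2(Q)$.

For a general pair, we keep the coefficients and the data fixed and use the parameters $(\alpha+1/n,\beta+1/n)$. By \eqref{a1}, the functions $p_n-\beta_nq_n$ are bounded in $\HH{V^*}$. A weak limit has the required properties.
\end{proof}

Suppose that $(\eta,\te,\rho)$ is the difference of two strong solutions, and that it solves \eqref{l1}--\eqref{l4} with coefficients as in Lemma~\ref{Lback} and $h_i\in L^2(Q)$. We test \eqref{l1}, \eqref{l2}, \eqref{l3} by $p$, $q$, $r$ and integrate by parts, which is allowed because $\te\in\HH V$ and $\alpha\eta,\rho\in\HH H$. We find
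\begin{align}
&\int_0^T\langle f_1,\te\rangle+\iQ f_3\rho+\iO\Bigl(p_T(\alpha\eta+\te)(T)-\beta q_T\te(T)+r_T\rho(T)\Bigr)\notag\\
&\quad=\iQ(h_1p+h_2q+h_3r).\label{dual}
\end{align}

\begin{proof}[Proof of Theorem~\ref{Tdep} and of uniqueness]
Let $(\mu,\ph,\sigma)$ and $(\bar\mu,\bar\ph,\bar\sigma)$ be any strong solutions with controls $u$ and $\bar u$. Their difference $(\eta,\te,\rho)$ solves \eqref{l1}--\eqref{l4} with
\begin{gather*}
\bar P=P(\bar\ph),\qquad m=P[\bar\ph,\ph](\sigma-\mu),\qquad a=a_n:=\min\{n,F'[\bar\ph,\ph]\},\\
h_1=0,\qquad h_2=(F'[\bar\ph,\ph]-a_n)\te,\qquad h_3=u-\bar u.
\end{gather*}
Since $|h_2|\le|F'(\ph)-F'(\bar\ph)|$, dominated convergence gives $h_2\to0$ in $L^2(Q)$ as $n\to\infty$. The constant in \eqref{eback} does not depend on $n$. Hence \eqref{dual} with $q_T=r_T=0$ yields
\begin{align*}
&\int_0^T\langle f_1,\te\rangle+\iQ f_3\rho+\iO p_T(\alpha\eta+\te)(T)\\
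&\quad\le c_N\bigl(\nr{f_1}_{\LL2{V^*}}+\nr{f_3}_{L^2(Q)}+\nr{p_T}_V\bigr)\nr{u-\bar u}_{L^2(Q)}.
\end{align*}
The same holds with any $t\le T$ as final time. If $u=\bar u$, then $\te=\rho=0$, and $\eta=0$ by \eqref{s2}. So the solution is unique, $N$ can be chosen in terms of $C_1$, and Theorem~\ref{Tdep} follows.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{Tstate}]
Part (i) is proved. Part (ii) follows from the passage to the limit above and from uniqueness.

\step{Separation}
Here constants may depend on $\alpha$ and $\beta$. It suffices to show that $\mu\in L^\infty(Q)$. Indeed, we can then choose $\xi_*\in(\nr{\ph_0}_\infty,1)$ such that $\pm F'(\xi)>\nr\mu_{L^\infty(Q)}$ for $\pm\xi>\xi_*$. Testing \eqref{s2} by $\pm(\pm\ph-\xi_*)_+$ gives $|\ph|\le\xi_*$.

The case $\alpha,\beta>0$ is the quoted result. If $\alpha=0<\beta$, then $\dt\ph\in\LL\infty H$ by \eqref{s2}, and so $\mu\in\LL\infty W$ by \eqref{s1}. If $\beta=0<\alpha$, then for almost all $s<t$ the function $z:=\ph(t)-\ph(s)$ satisfies
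\[
\cA z+B(\ph(t))-B(\ph(s))=f:=\mu(t)-\mu(s)+(L+1)z.
\]
The difference $B(\ph(t))-B(\ph(s))$ is zero or has the sign of $z$, so the comparison principle gives $|z|\le\cA^{-1}|f|$. Thus
\[
\nr z_\infty\le c\nr f\le c\int_s^t\bigl(\nr{\dt\mu}+\nr{\dt\ph}\bigr),
\]
and $\nr{\dt\ph}_\infty\in L^2(0,T)$. The maximum principle for $\alpha\dt\mu-\Delta\mu+P(\ph)\mu=P(\ph)\sigma-\dt\ph$ now gives
\[
\nr\mu_{L^\infty(Q)}\le\nr{\mu_0}_\infty+\frac1\alpha\int_0^T\nr{P(\ph)\sigma-\dt\ph}_\infty<\infty.
\]

\step{Optimality of the range}
In the setting of (iv), put $E(\xi):=\xi+\alpha F'(\xi)$. Since $E'(0)=1-\alpha L\le0$, the function $E'$ has a smallest zero $\xi_1$, and $E'>0$ on $(-1,\xi_1)$. Take constants $\ph_0\in(-1,\xi_1)$, $\mu_0=F'(\ph_0)$ and $\sigma_0>\max_{[\ph_0,\xi_1]}F'$. For large $\sigma_0$, the solution of
\[
E'(y)y'=\sigma_0-F'(y),\qquad y(0)=\ph_0,
\]
reaches $\xi_1$ at a time $t_1<T$. Let $u:=\sigma_0-F'(y)$ before $t_1$ and $u:=0$ afterwards. Then $(F'(y),y,\sigma_0)$ solves the state system on $[0,t_1)$.

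A strong solution on $[0,T]$ would coincide with it on $[0,t_1)$. Indeed, suppose that they agree up to a time $t_2<t_1$. By continuity, up to a slightly later time both phase variables stay below some $\xi_2<\xi_1$. Adding a large multiple of $(\xi-\xi_2)_+^4$ to $F$ affects neither solution and achieves $\alpha L<1$. So they agree beyond $t_2$, by uniqueness. However,
\[
\int_0^{t_1}|y'|^2=\int_{\ph_0}^{\xi_1}\frac{\sigma_0-F'(\xi)}{E'(\xi)}\,d\xi=\infty,
\]
which contradicts $\ph\in\HH V$.
\end{proof}

For the rest of the section, $\alpha=\beta=0$, the control is fixed, and constants may depend on the solution. We put $\hat\mu:=\mu-\mu^\Omega$, and write $\hat\mu_I:=|I|^{-1}\int_I\hat\mu\,dt$ for a time interval $I$.

\begin{lemma}\label{Losc}
There is a finite measure $\lambda$ on $[0,T]$ such that, for every compact interval $I\subset[0,T]$,
\begin{equation}\label{osc}
\frac1{|I|}\int_I\nr{\hat\mu(t)-\hat\mu_I}_V^2\,dt\le\lambda(I).
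\end{equation}
\end{lemma}

\begin{proof}
We work with the solution for the parameters $\alpha=\beta=1/n$, omit the index $n$, and use the notation of the existence proof. By \eqref{e4} and the bound $C_1$, the functions
\[
\lambda_n:=1+|\cD'|+\nr w^2+\nr{\dt\sigma}^2+\nr{\Delta\sigma}^2
\]
are bounded in $L^1(0,T)$. Let $t:=\max I$. For a.e.\ $s\in I$, the chain rule and $F''\ge-L$ give
\begin{align*}
\int_s^t\!\iO\mu w&\ge\cE(\ph(t))-\cE(\ph(s))\\
&\ge\iO(\mu-\beta w)(s)\,(\ph(t)-\ph(s))-\frac L2\nr{\ph(t)-\ph(s)}^2.
\end{align*}
Since $\beta\nr{w(s)}\le cn^{-1/2}$ by \eqref{e4}, it follows that
\begin{equation}\label{conv}
\int_s^t\!\iO w(\tau)\bigl(\mu(s)-\mu(\tau)\bigr)\,d\tau\le c|I|\int_I\lambda_n+cn^{-1/2}.
\end{equation}
By \eqref{s1}, the inner integral equals
\begin{align*}
&\iO\nabla\mu(\tau)\cdot\nabla(\mu(\tau)-\mu(s))+\iO P(\ph(\tau))\nu(\tau)(\nu(\tau)-\nu(s))\\
&\quad+\iO P(\ph(\tau))\nu(\tau)(\sigma(s)-\sigma(\tau))-\alpha\iO\dt\mu(\tau)(\mu(s)-\mu(\tau)).
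\end{align*}
To the first two terms we apply $2x(x-y)=(x-y)^2+x^2-y^2$. Recall that $\mu$ and $\nu$ are bounded in $\LL\infty V$. Moreover, each of the quantities
\[
|\cD(\tau)-\cD(s)|,\quad\bigl|\nr{\nabla\sigma(\tau)}^2-\nr{\nabla\sigma(s)}^2\bigr|,\quad\nr{P(\ph(\tau))-P(\ph(s))},\quad\nr{\sigma(\tau)-\sigma(s)}
\]
is at most $c\int_I\lambda_n$. Hence the inner integral in \eqref{conv} is at least
\[
\frac12\nr{\nabla(\mu(\tau)-\mu(s))}^2-c\int_I\lambda_n-\frac\beta2\nr{w(\tau)}^2-c\alpha\nr{\dt\mu(\tau)}.
\]
The time integrals of the last two terms are $O(n^{-1/2})$ by \eqref{e4}. Integrating \eqref{conv} over $s\in I$ and using Poincar\'e's inequality, we obtain
\[
|I|\int_I\nr{\hat\mu-\hat\mu_I}_V^2=\int_I\int_s^t\nr{\hat\mu(\tau)-\hat\mu(s)}_V^2\,d\tau\,ds\le C_3|I|^2\int_I\lambda_n+cn^{-1/2},
\]
with $C_3$ independent of $I$ and $n$. Along a subsequence, $C_3\lambda_n\,dt$ converges weakly star to a finite measure $\lambda$, and $\limsup C_3\int_I\lambda_n\le\lambda(I)$ for every compact $I$. We conclude by Theorem~\ref{Tstate}(ii) and weak lower semicontinuity.
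\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcontact}]
The bound $\nr{F'(\ph(t))}\le c$ holds for a.e.\ $t$. By continuity of $\ph$ and Fatou's lemma, every time slice of $\cC$ is therefore a null set.

Let $\cI_j$ be the family of the $2^j$ closed dyadic subintervals of $[0,T]$ of length $2^{-j}T$. For each $t_0\in[0,T]$ we choose nested intervals $I_j\in\cI_j$, $j\ge0$, containing $t_0$.

\step{Contact times}
Since $\Delta\mu=\dt\ph-P(\ph)(\sigma-\mu)\in\LL2V$, the absolutely continuous measure $\lambda_*:=\nr{\hat\mu}_{H^3(\Omega)}^2\,dt$ is finite. By \eqref{GN}, H\"older's inequality and \eqref{osc},
\begin{equation}\label{oI}
\operatorname{osc}(I):=\frac1{|I|}\int_I\nr{\hat\mu-\hat\mu_I}_\infty\le c\Bigl(\frac{\lambda(I)}{|I|^{1/4}}\Bigr)^{3/8}\Bigl(\frac{\lambda_*(I)}{|I|^{1/4}}\Bigr)^{1/8}.
\end{equation}
The maximum principle in \eqref{s2} gives $\nr{B(\ph(t))}_\infty\le\nr{\hat\mu(t)}_\infty+c$ for a.e.\ $t$, because $\mu^\Omega$ is bounded. Also $\nr{\hat\mu_{I_{j+1}}-\hat\mu_{I_j}}_\infty\le2\operatorname{osc}(I_j)$. Therefore
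\begin{equation}\label{chain}
\frac1{|I_J|}\int_{I_J}\nr{B(\ph(t))}_\infty\,dt\le c+2\sum_{j=0}^J\operatorname{osc}(I_j).
\end{equation}
If $t_0\in\cT$, the left-hand side tends to infinity with $J$, by continuity of $\ph$. Let $1/4<s<1$. By \eqref{dens} and \eqref{oI}, for $\cH^s$-a.e.\ $t_0$ we have $\operatorname{osc}(I_j)=O(|I_j|^{(s-1/4)/2})$, so the right-hand side stays bounded. Hence $\cH^s(\cT)=0$, which proves (i).

From now on $F=F_{\log}$. Put $\ell(\xi):=\log\frac{1+\xi}{1-\xi}$, which differs from $B$ by a bounded function. By \eqref{GN} and \eqref{norm}, $\nr{\ph(t)-\ph(t_0)}_\infty\le c|t-t_0|^{1/4}$. So if $(x_0,t_0)\in\cC$, then for each $J$ there is a neighborhood of $x_0$ in $\overline\Omega$ on which
\begin{equation}\label{low}
|\ell(\ph(\cdot,t))|\ge\frac{\log2}4J-c\qquad\text{for all }t\in I_J.
\end{equation}
Here $c$ does not depend on $J$, $x_0$ or $t_0$. Thus the left-hand side of \eqref{chain} grows at least linearly in $J$. On the other hand, for $\cH^{1/4}$-a.e.\ $t_0$ the first ratio in \eqref{oI} is bounded along $(I_j)$ and the second tends to zero. Then the right-hand side of \eqref{chain} is $o(J)$. This proves (ii).

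\step{A pointwise majorant}
For (iii) we need a version of \eqref{chain} that is pointwise in $x$. Let $t$ be a time at which \eqref{s2} holds. We claim that, for $U\in V$,
\begin{equation}\label{major}
\cA U\ge0\ \text{ and }\ U\ge|\mu(t)|+2k+1\quad\Longrightarrow\quad|\ell(\ph(t))|\le U\ \text{ a.e. in }\Omega.
\end{equation}
The function $\Lambda:=\ell^{-1}=\tanh(\cdot/2)$ is increasing and concave on $[0,\infty)$, and $s\Lambda'(s)\le1$ there. Let $v:=(\ph(t)-\Lambda(U))_+\in V\cap\Linf$. Testing $\cA U\ge0$ by $\Lambda'(U)v$ gives
\[
\iO\nabla\Lambda(U)\cdot\nabla v=\iO\nabla U\cdot\nabla(\Lambda'(U)v)-\iO\Lambda''(U)|\nabla U|^2v\ge-\iO v.
\]
Testing \eqref{s2} by $v$ gives $\iO\nabla\ph(t)\cdot\nabla v+\iO\ell(\ph(t))v\le\iO(U-1)v$. By subtraction,
\[
\nr{\nabla v}^2+\iO\bigl(\ell(\ph(t))-U\bigr)v\le0.
\]
Since $\ell(\ph(t))>U$ where $v>0$, we get $v=0$. The same argument applies to $-\ph$, and \eqref{major} follows.

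\step{Construction of the cutoffs}
In each dyadic interval $I$ choose, by \eqref{osc}, a time $t_I$ such that \eqref{s2} holds at $t_I$, $\mu(t_I)\in W$, $|\mu^\Omega(t_I)|\le c$, and $\nr{\hat\mu(t_I)-\hat\mu_I}_V^2\le\lambda(I)$. For $I\in\cI_j$ with $j\ge1$, let $I'\in\cI_{j-1}$ be its parent. Let $Z_I$ be the element of least $V$-norm in the closed convex set
\[
\{v\in V:\ v\ge|\hat\mu(t_I)-\hat\mu(t_{I'})|\ \text{ a.e.}\}.
\]
This set is stable under the addition of nonnegative functions, so $\cA Z_I\ge0$. By minimality and \eqref{osc}, $\nr{Z_I}_V^2\le\nr{\hat\mu(t_I)-\hat\mu(t_{I'})}_V^2\le c\lambda(I')$. Consequently
\begin{equation}\label{sumZ}
\sum_{I\in\cI_j}\nr{Z_I}_V^2\le c\qquad\text{for every }j\ge1.
\end{equation}
Let $\zeta_I:\mathbb R\to[0,1]$ be a Lipschitz function of total variation $2$ which equals $1$ near $I$ and vanishes outside the concentric interval of length $3|I|$. Define
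\[
\omega_J(x,t):=\frac{12}J\sum_{j=1}^J\sum_{I\in\cI_j}\zeta_I(t)\Bigl(Z_I(x)-\frac1{12}\Bigr)_+,\qquad\chi_J:=(1-\omega_J)_+.
\]
Within one generation the supports of the $\zeta_I$ have bounded overlap. So \eqref{sumZ} gives
\[
\nr{\omega_J}_{\LL2V}\le\frac cJ\sum_{j=1}^J2^{-j/2}\le\frac cJ.
\]
Since $(s-\frac1{12})_+\le3s^2$ and $V\subset L^4(\Omega)$, it also gives
\[
\nr{\dt\omega_J}_{\LL1H}\le\frac cJ\sum_{j=1}^J\sum_{I\in\cI_j}\nr{Z_I}_4^2\le c.
\]
This proves \eqref{cut}.

Finally, let $(x_0,t_0)\in\cC$. By telescoping, \eqref{major} applies at $t=t_{I_J}$ with $U=c+\sum_{j=1}^JZ_{I_j}$, where $c$ is independent of $J$ and $t_0$. Combine this with \eqref{low}, and note that $\frac14\log2>\frac16$. For all $J$ beyond a threshold independent of $(x_0,t_0)$, we obtain $\sum_{j=1}^JZ_{I_j}\ge J/6$ a.e.\ near $x_0$. Hence $\omega_J\ge1$ a.e.\ near $(x_0,t_0)$. After discarding finitely many indices, every $\chi_J$ vanishes near $\cC$.
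\end{proof}

\section{The control problem}

\subsection{Existence of optimal control}

\begin{proof}[Proof of Theorem~\ref{Tex}]
Let $(\alpha_n,\beta_n)\to(\alpha,\beta)$ in $\cP$ and $u_n\to u$ weakly in $L^2(Q)$. Theorem~\ref{Tstate}(ii) gives
\begin{equation}\label{Jconv}
\Jr_{\alpha_n,\beta_n}(u_n)-\frac{b_0}2\nr{u_n}_{L^2(Q)}^2\ \to\ \Jr_{\alpha,\beta}(u)-\frac{b_0}2\nr u_{L^2(Q)}^2.
\end{equation}
With constant parameters, this shows that $\Jr_{\alpha,\beta}$ is weakly sequentially lower semicontinuous. So it has a minimizer on the weakly compact set $\Uad$. If the $u_n$ are optimal and converge weakly to $u$, then for every $v\in\Uad$
\[
\Jr_{\alpha,\beta}(u)\le\liminf\Jr_{\alpha_n,\beta_n}(u_n)\le\limsup\Jr_{\alpha_n,\beta_n}(u_n)\le\lim\Jr_{\alpha_n,\beta_n}(v)=\Jr_{\alpha,\beta}(v).
\]
Thus $u$ is optimal and the minimal values converge. If $b_0>0$, then \eqref{Jconv} gives convergence of the norms, hence strong convergence.
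\end{proof}

\subsection{The linearized problem}

In this subsection and the next two, we fix $(\alpha,\beta)\in\cP$ and a separated control $\bar u$, and constants may depend on them. The coefficients \eqref{coef} satisfy $a\in C^0(\overline Q)$, $a\ge-L$ and $m\in\LL2\Linf$.

\begin{lemma}\label{Llin}
Every solution in $\cY$ to \eqref{l1}--\eqref{l4} satisfies
\[
\nr{(\eta,\te,\rho)}_\cY\le c\bigl(\nr{h_1}_{L^2(Q)}+\nr{h_2}_{\LL\infty H}+\nr{h_3}_{L^2(Q)}\bigr).
\]
\end{lemma}

\begin{proof}
Put $e:=\alpha\eta+\te$ and $X:=\nr\eta+\nr\rho+\nr m_\infty\nr\te+\nr{h_1}+\nr{h_3}$. The equations imply $e\in\HH{W^*}$ and $\beta\te\in\HH H$, which justifies the tests below.

Let $\alpha>0$. As in \cite{CGH,S}, we test \eqref{l1} by $\cA^{-1}e$, \eqref{l2} by $\te$ and \eqref{l3} by $\rho$. This gives
\begin{align*}
&\frac12\ddt\bigl(\nr e_*^2+\beta\nr\te^2+\nr\rho^2\bigr)+\alpha\nr\eta^2+\nr{\nabla\te}^2-L\nr\te^2\\
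&\quad\le\nr{h_2}\nr\te+cX\bigl(\nr e_*+\nr\rho\bigr).
\end{align*}
Lemma~\ref{Lco} and Gronwall's lemma bound $\eta$ in $L^2(Q)$, $e$ in $\LL\infty{V^*}$, and $\beta\te$ and $\rho$ in $\LL\infty H$. If $\beta=0$, then $\te$ is bounded in $\LL\infty V$, because
\[
\alpha\nr{\nabla\te}^2+(1-\alpha L)\nr\te^2\le\iO(e-\alpha h_2)\te.
\]

Let $\alpha=0$. Eliminating $\dt\te$ from \eqref{l1}--\eqref{l2}, we get
\[
\eta-\beta\Delta\eta+\beta\bar P\eta=-\Delta\te+a\te+h_2+\beta(\bar P\rho+m\te+h_1).
\]
So $\nr\eta$ is at most the $H$-norm of the right-hand side. We test \eqref{l1}, \eqref{l2}, \eqref{l3} by $\te$, $-\Delta\te$, $\rho$ and obtain
\begin{align*}
&\frac12\ddt\bigl(\nr\te^2+\beta\nr{\nabla\te}^2+\nr\rho^2\bigr)+\nr{\Delta\te}^2\\
&\quad\le\bigl(c\nr\te+\nr{h_2}\bigr)\nr{\Delta\te}+cX\bigl(\nr\te+\nr\rho\bigr).
\end{align*}
We insert the bound for $\nr\eta$ and apply Gronwall's lemma.

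In both cases, $\eta$ is bounded in $L^2(Q)$ and $\te,\rho$ are bounded in $\LL\infty H$, by the asserted quantity. The remaining bounds follow from elliptic or parabolic regularity in \eqref{l2} and \eqref{l3}.
\end{proof}

\subsection{Fr\'echet differentiability of the control-to-state mapping}

\begin{proof}[Proof of Theorem~\ref{Tfre}]
We drop the indices $\alpha,\beta$. Put $(\eta^h,\te^h,\rho^h):=\cS(\bar u+h)-\cS(\bar u)$ and $\ph^h:=\bar\ph+\te^h$. By Theorem~\ref{Tstate}(ii), $\varepsilon_h:=\nr{\te^h}_{C^0(\overline Q)}\to0$ as $h\to0$ in $L^2(Q)$. The triple solves \eqref{l1}--\eqref{coef} with
\begin{equation}\label{rem}
\begin{aligned}
h_1&=\bigl(P(\ph^h)-P(\bar\ph)\bigr)(\rho^h-\eta^h)+\bigl(P(\ph^h)-P(\bar\ph)-P'(\bar\ph)\te^h\bigr)(\bar\sigma-\bar\mu),\\
h_2&=F'(\ph^h)-F'(\bar\ph)-F''(\bar\ph)\te^h,\qquad h_3=h-h_1.
\end{aligned}
\end{equation}
For small $h$, the values of $\ph^h$ lie in a fixed compact subset of $(-1,1)$. Taylor's formula then gives
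\[
\nr{h_1}_{L^2(Q)}+\nr{h_2}_{\CC H}\le c\,\varepsilon_h\nr{(\eta^h,\te^h,\rho^h)}_\cY.
\]
These terms can be absorbed in Lemma~\ref{Llin}, so that
\begin{equation}\label{small}
\nr{(\eta^h,\te^h,\rho^h)}_\cY\le c\nr h_{L^2(Q)},\qquad\nr{h_1}_{L^2(Q)}+\nr{h_2}_{\CC H}=o(\nr h_{L^2(Q)}).
\end{equation}
By Lemma~\ref{Llin} and \eqref{small}, for fixed $h$ the quotients $s^{-1}(\cS(\bar u+sh)-\cS(\bar u))$ are Cauchy in $\cY$ as $s\to0$. Their limit solves the linearized system with data $(0,0,h)$. By the same lemma, this solution is unique, depends linearly and continuously on $h$, and differs from $(\eta^h,\te^h,\rho^h)$ by $o(\nr h_{L^2(Q)})$ in $\cY$.

Finally, $a,\bar P\in C^0(\overline Q)$ and $m\in\LL2\Linf$ depend continuously on the separated control $\bar u$. For $m$ this follows by interpolation from the continuity of $\cS$ into $\cY$ and the bound $C_1$. Applying Lemma~\ref{Llin} to the difference of two linearized solutions shows that $D\cS$ is continuous.
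\end{proof}

\subsection{Adjoint problem}

\begin{proof}[Proof of Theorem~\ref{Tadj}]
\emph{Existence.} Note that $z_1,z_3\in V$. We apply Lemma~\ref{Lback} with $\ph=\bar\ph$, $r_T=z_3$ and
\begin{equation}\label{choice}
(p_T,q_T)=\begin{cases}
(z_1,0)&\text{if }\alpha=0,\\
(0,-z_1/\beta)&\text{if }\alpha,\beta>0,\\
\bigl((I-\alpha\Delta+\alpha a(T))^{-1}z_1,\,0\bigr)&\text{if }\beta=0<\alpha.
\end{cases}
\end{equation}
The inverse exists because $1+\alpha a(T)\ge1-\alpha L>0$. With this choice, \eqref{fin} is equivalent to the required final conditions.

\emph{Uniqueness.} The difference of two adjoint states has zero data, and $y:=p-\beta q\in\HH{V^*}$ by \eqref{aweak}. If $\alpha>0$, then $p\in\HH H$ and $\beta q\in\HH{V^*}$. The computation in Lemma~\ref{Lback} is then legitimate and shows that the difference vanishes. If $\alpha=0$, we test \eqref{a1}, \eqref{a2}, \eqref{a3} by $y$, $q$, $r$. The terms $\iO\nabla p\cdot\nabla q$ cancel. Writing $p=y+\beta q$ in the others, we get
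\[
-\ddt\bigl(\nr y^2+\nr r^2\bigr)+\nr q^2\le c\bigl(1+\nr m_\infty^2\bigr)\bigl(\nr y^2+\nr r^2\bigr).
\]
Hence $y=q=r=0$.

\emph{The gradient.} We apply \eqref{dual} to $(\eta^h,\te^h,\rho^h)$ with the data \eqref{rem}. In the first two cases of \eqref{choice},
\[
\iO\bigl(p_T(\alpha\eta^h+\te^h)(T)-\beta q_T\te^h(T)\bigr)=\iO z_1\te^h(T).
\]
In the third case, \eqref{l2} holds in $V^*$ at $t=T$ by continuity. The same identity then holds with the extra term $\alpha\iO p_Th_2(T)$ on the right. In all cases \eqref{small} gives
\[
\iQ(f_1\te^h+f_3\rho^h)+\iO\bigl(z_1\te^h(T)+z_3\rho^h(T)\bigr)=\iQ rh+o(\nr h_{L^2(Q)}).
\]
The left-hand side equals $\Jr_{\alpha,\beta}(\bar u+h)-\Jr_{\alpha,\beta}(\bar u)-b_0\iQ\bar uh+O(\nr h_{L^2(Q)}^2)$.
\end{proof}

\subsection{Final necessary condition}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
If $(\alpha,\beta)\ne(0,0)$, every control is separated. The result then follows from Theorem~\ref{Tadj} and the convexity of $\Uad$. So let $\alpha=\beta=0$. Choose $\varepsilon>0$ such that $\bar u$ minimizes $\Jr_{0,0}$ on $\mathcal U:=\{u\in\Uad:\nr{u-\bar u}_{L^2(Q)}\le\varepsilon\}$.

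\step{Approximation}
Let $u_n$ minimize the adapted cost $\Jr_{0,1/n}(u)+\frac12\nr{u-\bar u}_{L^2(Q)}^2$ on $\mathcal U$. Along a subsequence, $u_n$ converges weakly to some $u\in\mathcal U$. Comparing $u_n$ with $\bar u$ and using \eqref{Jconv}, we get
\[
\Jr_{0,0}(u)+\frac12\limsup\nr{u_n-\bar u}_{L^2(Q)}^2\le\Jr_{0,0}(\bar u)\le\Jr_{0,0}(u).
\]
So $u_n\to\bar u$ strongly, and the ball constraint is inactive for large $n$. Let $(\mu_n,\ph_n,\sigma_n)$ and $(p_n,q_n,r_n)$ be the state and the adjoint state of $u_n$ for the pair $(0,1/n)$. Theorem~\ref{Tadj} gives
\begin{equation}\label{VIn}
\iQ(r_n+b_0u_n+u_n-\bar u)(v-u_n)\ge0\qquad\text{for all }v\in\Uad.
\end{equation}

\step{Passage to the limit}
The states converge to $(\bar\mu,\bar\ph,\bar\sigma)$ as in Theorem~\ref{Tstate}(ii). The functions $F'(\ph_n)$ converge a.e.\ and are bounded in $\LL\infty H$, so they converge strongly in $\LL2{L^{6/5}(\Omega)}$. By \eqref{s2}, $\mu_n\to\bar\mu$ in $\LL2{V^*}$. Interpolation then gives
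\[
P'(\ph_n)(\sigma_n-\mu_n)\to m\quad\text{strongly in }\LL2\Linf.
\]
The data \eqref{data} of $u_n$ are bounded in $L^2(Q)^2\times V^2$ and converge to those of $\bar u$ in $L^2(Q)^2\times H^2$. We are in the first case of \eqref{choice}, so \eqref{eback} is uniform in $n$. A subsequence of $(p_n,q_n,r_n)$ therefore converges weakly star to a triple $(p,q,r)$ satisfying \eqref{areg}, \eqref{a2}, \eqref{a3} and $r(T)=z_3$. The limit of \eqref{VIn} is \eqref{VI}.

On compact subsets of $\overline Q\setminus\cC$ we have $F''(\ph_n)\to F''(\bar\ph)$ uniformly. This gives \eqref{aweak} for $\psi$ vanishing near $\cC$. Since $\cC$ is a null set, it also gives $|a|^{1/2}q\in L^2(Q)$, by lower semicontinuity in \eqref{eback}.

\step{Continuity across the contact times}
Fix $t_0\in[0,T]$, and let $v\in C_c^\infty(\Omega)$ have support disjoint from the slice of $\cC$ at $t_0$. By Theorem~\ref{Tcontact}(i), such functions are dense in $H$. There is a compact interval $I$, which is a neighborhood of $t_0$ in $[0,T]$, such that $\operatorname{supp}v\times I$ misses $\cC$. By \eqref{a1}, the functions $\iO(p_n-q_n/n)v$ are bounded in $H^1(I)$. So $\iO pv$ has a continuous representative on $I$, whose value at $t_0$ is $\iO z_1v$ if $t_0=T$.

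Now $p\in\LL\infty V$, and $V$ is compactly embedded in $H$. It follows that $p(t)$ has an essential limit in $H$ as $t\to t_0$, for every $t_0$. Hence $p\in\CC H$ and $p(T)=z_1$, so $(p,q,r)$ is an adjoint state. On an interval $[t,T]$ disjoint from $\cT$ the coefficient $a$ is bounded, and the uniqueness proof of Theorem~\ref{Tadj} applies there.

\step{Removal of the contact set}
Let $F=F_{\log}$, let $(\chi_J)$ be as in Theorem~\ref{Tcontact}(iii), and let $\psi\in C^1(\overline Q)$ vanish at $t=0$ and $t=T$. Then $\chi_J\psi$ is admissible in \eqref{aweak}. Since $\chi_J\to1$ in $\LL2V$, the left-hand side converges to the same expression with $\psi$, provided that
\[
\iQ p\,\psi\,\dt\chi_J\to0.
\]
By \eqref{cut}, the functionals $f\mapsto\iQ f\,\dt\chi_J$ are uniformly bounded on $\CC H$. On $C_c^1((0,T);H)$ they tend to zero, by integration by parts. The function $p\psi$ belongs to $\CC H$ and vanishes at both endpoints, so it is a uniform limit of functions in $C_c^1((0,T);H)$. Thus the limit \eqref{pv} exists and equals the left-hand side of \eqref{aweak}, which does not depend on $(\chi_J)$.
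\end{proof}

\end{document}
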